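# Mendelian randomization under assortative mating without family data: the Krylov inverse variance weighted estimator and its minimax optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

The bivariate rerandomized inverse variance weighted (BRIVW) estimator protects Mendelian randomization (MR) against weak instruments, the winner's curse and correlated errors in summary statistics. However, it does not protect against assortative mating, a source of bias for which the usual remedy is family data. We determine how accurately a causal effect can be estimated without families. Suppose that there are $p$ variants, association studies of size $n$, and an unphenotyped reference panel of size $m$. Mates may assort on the measured traits and on $r$ unmeasured ones. We prove that the minimax rate, capped at one, is
$$
\frac1{\sqrt n}+\frac{\sqrt p}{n}+\frac1{\sqrt m}\Big(1+\frac pn\Big)\Big(1+\frac pm\Big)^{r},
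$$
and we attain it with a closed-form Krylov IVW (KIVW) estimator. Summary statistics alone never suffice, but when $r=0$ and $n\gtrsim p$, any diverging panel does. We also construct a confidence interval that is valid without knowledge of $r$ and adapts to $r$ at the smallest possible cost. With individual-level data on $n$ unrelated people, consistent estimation is possible exactly when $n\gg p^{(2r+2)/(2r+3)}$.

*Keywords:* assortative mating, causal inference, Mendelian randomization, minimax rate, sample structure

## 1 Introduction

Mendelian randomization (MR) estimates the effect of an exposure on an outcome by using single nucleotide polymorphisms (SNPs) as instrumental variables (IVs). It is most often applied to summary statistics from genome-wide association studies (GWASs). The debiased inverse variance weighted (IVW) estimator permits many weak IVs (Ye, Shao, and Kang 2021), and its rerandomized version removes the winner's curse (Ma, Wang, and Wu 2023). MR-APSS (Hu et al. 2022) and the BRIVW estimator (Liu et al. 2026) further allow sample structure to inflate and correlate the estimation errors.

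Assortative mating is a kind of population structure that error calibration cannot repair. It makes unlinked SNPs correlated in a pattern aligned with their effects, so the associations being estimated are themselves distorted. Cross-trait assortment is widespread (Border et al. 2022b), and it can bias MR even when mates assort on traits other than the exposure and outcome (Hartwig, Davies, and Davey Smith 2018). The recommended remedy is a within-family design (Brumpton et al. 2020), at a large cost in sample size.

Unrelated individuals do carry information about assortment. Correlations between polygenic scores on different chromosomes detect it (Yengo et al. 2018). Corrections exist for heritability at equilibrium (Border et al. 2022a) and for variance components estimated from individual-level data (Zhang et al. 2025). On the statistical side, Kong and Valiant (2018) and Hong, Li, and Pan (2026) estimate quadratic functionals under an unstructured unknown covariance, which takes a sample of size $p^{1-o(1)}$ or more. To our knowledge, it has remained open when MR without families is consistent under unknown assortment, and what unmeasured traits cost.

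We answer both questions with matching upper and lower bounds. The proposed KIVW estimator combines summary statistics with a panel of genotypes. It needs no spousal correlations and no equilibrium assumption. It allows sample overlap and many weak IVs, and it selects no IVs, so no winner's curse arises. Each unmeasured trait multiplies the panel error by $1+p/m$, whereas a measured trait costs only a constant.

Section 2 sets out the model, and Section 3 recalls the BRIVW estimator. Section 4 develops the KIVW estimator and establishes its optimality. Section 5 discusses limitations. The proofs are in Appendices A–E.

## 2 Notation and Assumptions

Let $G\in\mathbb R^p$ be the centered genotype vector, scaled so that its covariance would be $I$ under random mating. Known local linkage disequilibrium (LD) is removed by this scaling. The actual covariance $\Sigma$ is unknown. We consider the model
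$$
X=\gamma^\top G+E_X,\qquad Y=\beta X+\alpha^\top G+E_Y,
$$
where the errors may be confounded with each other but are uncorrelated with $G$. Put $\Gamma=\beta\gamma+\alpha$.

GWASs are available for $d\ge2$ *measured* traits $W=(X,Y,W_3,\dots,W_d)^\top$. We write $W=B^\top G+E$, where $E$ is uncorrelated with $G$ and the first two columns of $B\in\mathbb R^{p\times d}$ are $\gamma$ and $\Gamma$. The marginal associations are $C=\operatorname{Cov}(G,W)=\Sigma B$. Fix a known constant $K\ge32$, and assume $p\ge d$.

**Assumption 1.** We observe $\hat C=C+n^{-1/2}\Sigma^{1/2}Z\Omega^{1/2}$, where $Z$ has independent $N(0,1)$ entries and $\Omega$ is a known $d\times d$ matrix with eigenvalues in $[1/K,K]$. Independently, we observe a panel of $m$ independent copies $G_1,\dots,G_m$ of $G$.

The matrix $\Omega$ encodes relative sample sizes and sample overlap. For $\Sigma=I$, this is the error model of Liu et al. (2026) with equal standard errors across SNPs. For general $\Sigma$, it is the multi-trait form of the likelihood of Zhu and Stephens (2017).

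**Assumption 2.**

1. $\gamma^\top\alpha=0$, $\|\gamma\|^2\ge1/K$ and $\|B\|\le1$.
2. The eigenvalues of $\Sigma$ lie in $[1/K,K]$, and the nuclear norm of $\Sigma-I$ is at most $K\sqrt p$.
3. $\mathbb E(u^\top G)^4\le K$ for every unit vector $u$.

Part 1 expresses balanced pleiotropy. It gives $|\beta|\le\sqrt K$ and
$$
\beta=S_{12}/S_{11},\qquad\text{where } S=B^\top B=C^\top\Sigma^{-2}C .
$$
If the $\alpha_j$ are instead independent and centered with variance $O(1/p)$, our results apply to $S_{12}/S_{11}$, which then differs from $\beta$ by $O_p(p^{-1/2})$.

**Assumption 3.** $B^\top B\succeq I/K$, and for some $B_U\in\mathbb R^{p\times r}$ the columns of $\Sigma-I$ lie in the column space of $(B,B_U)$.

**Remark.** The matrix $B_U$ contains the effects on $r$ unmeasured traits. Put $\Lambda=(B,B_U)$. In the infinitesimal model, assortment on these $d+r$ traits gives
$$
\Sigma^{(t+1)}=\tfrac12I+\tfrac12\Sigma^{(t)}+\tfrac12\Sigma^{(t)}\Lambda\Theta_t\Lambda^\top\Sigma^{(t)},\qquad \Sigma^{(0)}=I,
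$$
where the symmetric matrix $\Theta_t$ depends on the mate correlations in generation $t$ (Hlynsson 2026). By induction, the column condition holds in every generation, whatever the signs and history of the correlations.

Let $\mathcal P$ be the class of models satisfying Assumptions 1–2, and let $\mathcal P_r\subset\mathcal P$ also satisfy Assumption 3. Our rates are $\delta_0=n^{-1/2}+\sqrt p/n$ and
$$
\delta_k=\delta_0+m^{-1/2}(1+p/n)(1+p/m)^{(k-1)/2},\qquad k\ge1 .
$$
We use $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. We write $\operatorname{sym}A=(A+A^\top)/2$, and $A_+$ for the positive part of a symmetric matrix. Constants in $\lesssim$ and $\asymp$ depend only on $(d,r,K)$ unless stated otherwise.

## 3 Overview of the BRIVW Estimator

The BRIVW estimator selects IVs by a randomized threshold $\lambda$. It then Rao–Blackwellizes the selected associations and removes their estimated covariance from the IVW ratio. When $\lambda=0$, every SNP is retained. With working error covariance $\Omega/n$, the estimator becomes
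$$
\hat\beta_{\rm BRIVW}=\frac{(\hat M_0)_{12}}{(\hat M_0)_{11}},\qquad \hat M_0=\hat C^\top\hat C-\frac pn\Omega .
$$
Under random mating, it is consistent when $\delta_0\to0$. This is the strength condition of Liu et al. (2026) on the present scale. Its validity rests on the equality $C=B$, which assortment destroys.

## 4 Methods

### 4.1 Bias under assortative mating

The following lemma identifies the quantity that the unselected estimator targets.

**Lemma 1.** *Under Assumptions 1–2, if $\delta_0\to0$, then for $\lambda=0$,*
$$
\hat\beta_{\rm BRIVW}=\frac{\gamma^\top\Sigma^2\Gamma}{\gamma^\top\Sigma^2\gamma}+O_p(\delta_0).
$$

For example, let $\beta=0$, $\|\alpha\|=\|\gamma\|$ and $\Sigma=I+\theta uu^\top$, where $u$ is the unit vector along $\gamma+\alpha$. The limit is $(2\theta+\theta^2)/(2+2\theta+\theta^2)$. It is nonzero for $\theta>0$, even if every off-diagonal entry of $\Sigma$ is $O(1/p)$.

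### 4.2 The KIVW estimator

A panel with $m\ll p$ cannot estimate $\Sigma$ or its eigenvectors. It can, however, estimate the $d\times d$ moments $M_k=C^\top\Sigma^kC$. For $1\le k\le m$, take $k$ disjoint batches of $\lfloor m/k\rfloor$ panel members. Let $\hat\Sigma_i$ be the average of $GG^\top$ over batch $i$, and set
$$
\hat M_k=\operatorname{sym}\big(\hat C^\top\hat\Sigma_1\cdots\hat\Sigma_k\hat C\big)-\frac pn\Omega .
$$
Each moment takes $O(mpd)$ operations. Products over distinct observations were used in this way by Kong and Valiant (2018).

For a depth $\ell\ge0$, define the Krylov matrix $\Phi=(C,\Sigma C,\dots,\Sigma^\ell C)$ and the block Hankel matrices
$$
H_s=\Phi^\top\Sigma^s\Phi=(M_{i+j+s})_{0\le i,j\le\ell},\qquad s=0,1,2.
$$
Let $\hat H_s$ use $\hat M_k$ in place of $M_k$. Under Assumption 3, the columns of $B$ lie in the span of $\Phi$ once $\ell=r$. This is the mechanism behind partial least squares (Helland 1990) and block Gauss quadrature (Golub and Meurant 2010). The difficulty here is that the moments are noisy and $H_1$ may be singular or arbitrarily ill conditioned.

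For $t>0$, put
$$
\hat T=\{(\hat H_1)_++tI\}^{-1}\hat H_0,\qquad
\hat S=\text{the upper left $d\times d$ block of }\hat T^\top\hat H_0\hat T. \tag{1}
$$
The KIVW estimator $\hat\beta_{\rm KIVW}$ is $\hat S_{12}/\hat S_{11}$ with $\ell=r$ and $t=\delta_{2r+1}$. We truncate it to $[-\sqrt K,\sqrt K]$ and set it to zero if $\hat S_{11}\le0$.

**Theorem 1.** *For every $\eta\in(0,1)$ there is a constant $L=L(d,r,K,\eta)$ such that, whenever $m\ge2r+1$,*
$$
\sup_{\mathcal P_r}\Pr\big(|\hat\beta_{\rm KIVW}-\beta|>L\,\delta_{2r+1}\big)\le\eta .
$$

The proof is in Appendix B. No eigengap and no minimal strength of assortment are required.

When all traits under assortment are measured, the ridge can be dropped and a Wald interval is available. Put
$$
\tilde T=\hat M_1^{-1}\hat M_0,\qquad \tilde S=\tilde T^\top\hat M_0\tilde T,\qquad\tilde\beta=\tilde S_{12}/\tilde S_{11}.
$$
For each panel member, compute the scores $x_i=\tilde T^\top\hat C^\top G_i$ and $x_i'=\tilde T^\top x_i$, and then
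$$
\xi_i=\big\{x_{i1}(x'_{i2}-\tilde\beta x'_{i1})+x'_{i1}(x_{i2}-\tilde\beta x_{i1})\big\}/\tilde S_{11}.
$$
Let $\hat V$ be the sample variance of the $\xi_i$ divided by $m$.

**Assumption 4.** The moments $\mathbb E(u^\top G)^6$ are uniformly bounded over unit vectors $u$. Also, $\operatorname{Var}(G^\top AG)\ge\|A\|_F^2/K$ for symmetric $A$ of rank at most $d$.

**Theorem 2.** *Suppose that Assumptions 1–4 hold with $r=0$, that $m/p\to0$, and that $(1+p/n)^2/m\to0$. Then $\hat V$ is of exact order $(1+p/n)^2/m$ in probability, and*
$$
\hat V^{-1/2}(\tilde\beta-\beta)\xrightarrow{d}N(0,1).
$$

The proof is in Appendix C.

### 4.3 Inference when the number of unmeasured traits is unknown

In practice $r$ is rarely known. The data can nevertheless certify that a given depth is adequate. Define
$$
L_k=dK^{k+2}(2k+4)^{(k+3)/2},\qquad t_\ell=\frac{2^{\ell+1}}{\eta}\,\delta_{2\ell+2}\sum_{k=0}^{2\ell+2}L_k .
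$$
For each $\ell$ with $2\ell+2\le m$, compute (1) with $t=t_\ell$. Then put $g=1+\|\hat T\|$ and
$$
\hat\varrho=\big\|\hat H_0-2\operatorname{sym}(\hat H_1\hat T)+\hat T^\top\hat H_2\hat T\big\|+t_\ell g^2,\qquad
w_\ell=10g^3t_\ell+3K^2g\hat\varrho .
$$
Let $\mathcal I$ be the set of $b\in[-\sqrt K,\sqrt K]$ that satisfy, at every such depth,
$$
|\hat S_{12}-b\hat S_{11}|\le(1+\sqrt K)\,w_\ell .
$$

**Theorem 3.** *Under every model in $\mathcal P$, there is an event of probability at least $1-\eta$ on which $\beta\in\mathcal I$. If the model belongs to $\mathcal P_r$, then on the same event $\mathcal I$ has length at most $L\,\delta_{2r+2}$, where $L=L(d,r,K,\eta)$.*

The proof is in Appendix B. Coverage holds in finite samples and does not use Assumption 3. Adaptation of moment methods to an unknown number of components also occurs for Gaussian mixtures (Wu and Yang 2020).

### 4.4 Optimality

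The rates in Theorems 1 and 3 cannot be improved.

**Theorem 4.** *There are $c>0$ and $p_0$, depending only on $(d,r,K)$, such that the following hold for all $p\ge p_0$, all $n,m\ge1$ and every admissible $\Omega$.*

*(i) Every estimator $\hat\beta$ satisfies*
$$
\sup_{\mathcal P_r}\Pr\{|\hat\beta-\beta|\ge c\min(1,\delta_{2r+1})\}\ge1/4 .
$$

*(ii) Every interval with coverage at least $3/4$ over $\mathcal P_{r+1}$ satisfies*
$$
\sup_{\mathcal P_r}\Pr\{\text{length}\ge c\min(1,\delta_{2r+2})\}\ge1/4 .
$$

The proof is in Appendix D. For $m\le p$, guarding against even one further trait costs a factor of order $\sqrt{p/m}$, and $\mathcal I$ guards against all of $\mathcal P$ at that same cost. Combining Theorems 1 and 4 gives the threshold for consistency.

**Corollary 1.** *As $p\to\infty$, the effect $\beta$ can be estimated consistently, uniformly over $\mathcal P_r$, if and only if*
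$$
n/\sqrt p\to\infty\qquad\text{and}\qquad \frac{m^{2r+1}}{p^{2r}(1+p/n)^2}\to\infty .
$$

An estimator that ignores the panel is covered by the case $m=1$, where $\delta_1\ge1$. Hence no estimator based on summary statistics alone is uniformly consistent, even for $r=0$ and arbitrarily large $n$. This applies to every rule for selecting IVs and every calibration of the errors.

### 4.5 Individual-level data

We finally replace Assumption 1 by the observation of $n$ independent copies of $(G,W)$, with $\mathbb E(u^\top W)^4\le K$ for unit $u$. Using $k+2$ disjoint batches of size $\lfloor n/(k+2)\rfloor$, set
$$
\hat M_k=\operatorname{sym}(\hat C_0^\top\hat\Sigma_1\cdots\hat\Sigma_k\hat C_{k+1}),
$$
where $\hat C_i$ is the average of $GW^\top$ over batch $i$. Neither normality nor knowledge of $\Omega$ is needed.

**Theorem 5.** *In this design, Theorems 1, 3 and 4 hold with $\delta_k$ replaced by*
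$$
\delta_k'=n^{-1/2}(1+p/n)^{(k+1)/2},
$$
*and with $m$ replaced by $n-2$ in the restrictions on the depth. In particular, the minimax rate over $\mathcal P_r$ is $\min\{1,n^{-1/2}(1+p/n)^{r+1}\}$.*

The proof is in Appendix E. Table 1 lists the resulting thresholds.

**Table 1.** Sample sizes necessary and sufficient for uniformly consistent estimation.

| Unmeasured traits | Panel, given GWASs with $n\gtrsim p$ | Individual-level data |
|---|---|---|
| $0$ | $m\gg1$ | $n\gg p^{2/3}$ |
| $1$ | $m\gg p^{2/3}$ | $n\gg p^{4/5}$ |
| $r$ | $m\gg p^{2r/(2r+1)}$ | $n\gg p^{(2r+2)/(2r+3)}$ |

## 5 Discussion

We have determined the minimax rate for MR under assortative mating when no family data are available. The bias cannot be removed using summary statistics alone, but genotypes from the same population are enough, and far fewer are needed than there are SNPs. The results also suggest a design principle. Obtaining a GWAS for a trait that drives mate choice reduces the panel error by a factor of order $p/m$.

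Several limitations remain. First, $G$ must contain the causal variants, and its mean and random-mating LD are treated as known. Second, we assume balanced pleiotropy and errors uncorrelated with $G$. This excludes dynastic effects and environmental confounding by ancestry, against which family designs also protect. Third, the lower bounds use Gaussian genotypes and dense effects, so sparsity could permit faster rates. Finally, the constants in $\mathcal I$ are very conservative, and this article contains no numerical study.

---

# Supporting Information

## Appendix A. Estimation of the moments

**Lemma A.1.** *Let $\hat A_1,\dots,\hat A_k$ be independent random matrices with means $A_i$. Suppose that each is an average of at least $N/(2k)$ independent copies of a product $\xi\zeta^\top$. Assume that $\xi$ and $\zeta$ have dimension at most $p$, and that their unit projections have fourth moments at most $K$. Then, for unit $u,v$,*
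$$
\mathbb E\{u^\top(\hat A_1\cdots\hat A_k-A_1\cdots A_k)v\}^2\le k(2kK^2)^kN^{-1}(1+p/N)^{k-1}.
$$

*Proof.* The Cauchy–Schwarz inequality gives $\|A_i\|\le K$ and
$$
\mathbb E\{x^\top(\hat A_i-A_i)y\}^2\le(2kK/N)\|x\|^2\|y\|^2 .
$$
Summing over coordinate vectors $x$ gives $\mathbb E\|\hat A_iy\|^2\le2kK^2(1+p/N)\|y\|^2$. The difference of the two products equals
$$
\sum_{i=1}^kA_1\cdots A_{i-1}(\hat A_i-A_i)\hat A_{i+1}\cdots\hat A_k .
$$
Term $i$ is centered given $\hat A_{i+1},\dots,\hat A_k$, so the terms are uncorrelated. Its contribution is at most $K^{2i-2}(2kK/N)\{2kK^2(1+p/N)\}^{k-i}$. Summing over $i$ proves the lemma. ∎

**Lemma A.2.** *Under Assumptions 1–2, for $0\le k\le m$,*
$$
\mathbb E\big\|\hat C^\top\Sigma^k\hat C-(p/n)\Omega-M_k\big\|_F\le(k+3)dK^{k+2}\delta_0,
\qquad
\mathbb E\|\hat M_k-M_k\|_F\le L_k\delta_k .
$$

*Proof.* The first matrix equals
$$
\frac2{\sqrt n}\operatorname{sym}(C^\top\Sigma^{k+1/2}Z\Omega^{1/2})
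+\frac1n\Omega^{1/2}\{Z^\top\Sigma^{k+1}Z-\operatorname{tr}(\Sigma^{k+1})I\}\Omega^{1/2}
+\frac{\operatorname{tr}(\Sigma^{k+1})-p}{n}\Omega .
$$
The first term has root mean square norm at most $2dK^{k+2}/\sqrt n$. Each entry in braces is centered with variance at most $2pK^{2k+2}$, so the second term contributes at most $\sqrt2\,dK^{k+2}\sqrt p/n$. On $[0,K]$ we have $|x^{k+1}-1|\le(k+1)K^k|x-1|$. The nuclear norm condition therefore bounds the third term by $(k+1)dK^{k+2}\sqrt p/n$. This proves the first claim.

For the second claim, apply Lemma A.1 conditionally on $\hat C$ to each entry of $\hat C^\top(\hat\Sigma_1\cdots\hat\Sigma_k-\Sigma^k)\hat C$. Since $\mathbb E\|\hat C\|_F^2\le dK^2(1+p/n)$, the expected Frobenius norm of this matrix is at most
$$
\sqrt k\,(2k)^{k/2}dK^{k+2}(\delta_k-\delta_0).
$$
The triangle inequality completes the proof. ∎

Lemma 1 follows from the case $k=0$, because $(M_0)_{11}\ge K^{-3}$. Splitting a Hankel matrix into its block antidiagonals also gives
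$$
\|\hat H_s-H_s\|\le\sum_{k=0}^{2\ell+s}\|\hat M_k-M_k\| . \tag{A1}
$$

## Appendix B. Proofs of Theorems 1 and 3

### B.1 Termination of the Krylov sequence

**Lemma B.1.** *Under $\mathcal P_r$ with $\ell=r$, there is a matrix $T$ with $\Sigma^{-1}\Phi=\Phi T$ and $\|T\|\lesssim1$.*

*Proof.* Every block of $\Sigma^{-1}\Phi$ other than the first is a block of $\Phi$. It thus suffices to write $B=\sum_{j\le r}\Sigma^jCQ_j$ with bounded $Q_j$.

The column space $\mathcal E$ of $(B,B_U)$ is invariant under $\Sigma$ and contains the columns of $C$. Since $C^\top C\succeq K^{-3}I$, the matrix $C^+=(C^\top C)^{-1}C^\top$ is bounded. The orthogonal complement $\mathcal F$ of the column space of $C$ in $\mathcal E$ has dimension $r'\le r$. Let $P$ be the orthogonal projector onto $\mathcal F$.

On $\mathcal E$ we have $P=I-CC^+$. By induction, $(P\Sigma)^iC=\sum_{j\le i}\Sigma^jCQ_{ij}$ with bounded $Q_{ij}$. Also $B=CC^+B+PB$, which settles the case $r'=0$.

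Otherwise, let $D$ be the restriction of $P\Sigma P$ to $\mathcal F$. Its eigenvalues lie in $[1/K,K]$. By the Cayley–Hamilton theorem, $D^{-1}=\sum_{i<r'}\chi_iD^i$ with bounded $\chi_i$. The identity $P\Sigma B=PC=0$ gives $D\,PB=-P\Sigma CC^+B$. Hence
$$
PB=-\sum_{i<r'}\chi_i(P\Sigma)^{i+1}CC^+B,
$$
which has the required form. ∎

### B.2 A deterministic error bound

**Lemma B.2.** *Suppose that $\|\hat H_s-H_s\|\le e$ for $s=0,1$. Put $g=1+\|\hat T\|$ and $\Delta=\Phi-\Sigma\Phi\hat T$.*

*(i) For every model in $\mathcal P$ and every depth,*
$$
\|\hat S-S\|\le5g^3(e+t)+3K^2g\|\Delta\|^2 .
$$

*(ii) Under $\mathcal P_r$ with $\ell=r$, we have $g\lesssim1+e/t$ and $\|\Delta\|^2\lesssim t(1+e/t)^3$.*

*Proof.* Put $R=(\hat H_1)_++tI$. Since $H_1\succeq0$, we have $\|R-H_1\|\le2e+t$. Also $\|R^{-1}\|\le1/t$.

(i) Using $\Sigma^{-1}\Phi=\Phi\hat T+\Sigma^{-1}\Delta$ twice gives
$$
\Phi^\top\Sigma^{-2}\Phi-\hat T^\top H_0\hat T
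=2\operatorname{sym}\big\{(\hat T^\top)^2\Phi^\top\Delta+\hat T^\top\Delta^\top\Sigma^{-1}\Delta\big\}+\Delta^\top\Sigma^{-2}\Delta .
$$
Moreover,
$$
\Phi^\top\Delta=H_0-H_1\hat T=(H_0-\hat H_0)+(R-H_1)\hat T,
$$
which has norm at most $(2e+t)g$. Replacing $H_0$ by $\hat H_0$ in $\hat T^\top H_0\hat T$ costs at most $eg^2$. The claim follows because $S$ is the upper left block of $\Phi^\top\Sigma^{-2}\Phi$.

(ii) Lemma B.1 gives $H_0=H_1T$. Therefore
$$
\hat T-T=R^{-1}F,\qquad F=\hat H_0-H_0-(R-H_1)T,\qquad\|F\|\lesssim e+t .
$$
This bounds $g$. Next, $\Delta=-\Sigma\Phi R^{-1}F$ and $H_2\preceq KH_1$, so $\|\Delta\|^2\le K\|F\|^2\|R^{-1}H_1R^{-1}\|$. Finally,
$$
\|R^{-1}H_1R^{-1}\|\le\frac1t+\frac{2e+t}{t^2}=\frac{2(1+e/t)}t . \qquad ∎
$$

### B.3 Completion of the proofs

*Proof of Theorem 1.* Take $e=\sum_{k\le2r+1}\|\hat M_k-M_k\|$ and $t=\delta_{2r+1}$. Lemma A.2 gives $\mathbb Ee\lesssim t$. By (A1) and Lemma B.2,
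$$
\|\hat S-S\|\lesssim t(1+e/t)^4 .
$$
Considering separately whether $\|\hat S-S\|\le1/(2K)$ shows that $|\hat\beta_{\rm KIVW}-\beta|\le4K^{3/2}\|\hat S-S\|$. Markov's inequality for $e/t$ proves the theorem. ∎

*Proof of Theorem 3.* By Lemma A.2, (A1) and a union bound, with probability at least $1-\eta$ we have $\|\hat H_s-H_s\|\le t_\ell$ for $s=0,1,2$ and every admissible $\ell$. We work on this event. Since $\Delta^\top\Delta=H_0-2\operatorname{sym}(H_1\hat T)+\hat T^\top H_2\hat T$,
$$
\|\Delta\|^2\le\hat\varrho\le\|\Delta\|^2+2t_\ell g^2 .
$$
Lemma B.2(i) gives $\|\hat S-S\|\le w_\ell$ at every depth. As $S_{12}=\beta S_{11}$, it follows that $\beta\in\mathcal I$. Moreover, every $b\in\mathcal I$ satisfies
$$
|b-\beta|/K\le|S_{12}-bS_{11}|\le2(1+\sqrt K)w_\ell .
$$
Under $\mathcal P_r$, Lemma B.2(ii) gives $w_r\lesssim t_r$, which proves the length bound when $m\ge2r+2$. For smaller $m$ the bound is trivial, because $\delta_{2r+2}\ge m^{-1/2}$. ∎

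## Appendix C. Proof of Theorem 2

For positive definite $M_0,M_1$, put $T=M_1^{-1}M_0$, $S=T^\top M_0T$ and $f(M_0,M_1)=S_{12}/S_{11}$. When $r=0$, Lemma B.1 gives $B=CT$ at the true moments, so that $f(M_0,M_1)=\beta$. The true moments range over a compact set of positive definite pairs, and $f$ is smooth near this set.

Perturbing $M_1$ in a symmetric direction $A$ changes $S$, to first order, by
$$
-(A'T+T^\top A'),\qquad A'=T^\top AT .
$$
Because $T$ has positive eigenvalues, this is a bijection of the symmetric matrices. The symmetric gradient $D$ of $f$ with respect to $M_1$ is therefore nonzero, and $\|D\|_F\asymp1$ by compactness. Let $\hat D$ be the gradient at $(\hat M_0,\hat M_1)$ and put $s_i=\hat C^\top G_i$. Taking $A=s_is_i^\top$ shows that $\xi_i=-s_i^\top\hat Ds_i$.

Put $\epsilon=(1+p/n)/\sqrt m$, so that $\epsilon\to0$. Since $\delta_0\le\frac32(1+p/n)/\sqrt p=o(\epsilon)$, Lemma A.2 gives
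$$
\hat M_0-M_0=o_p(\epsilon),\qquad
\hat M_1-M_1=\frac1m\sum_i\{s_is_i^\top-\mathbb E(s_is_i^\top\mid\hat C)\}+o_p(\epsilon)=O_p(\epsilon).
$$
With $\zeta_i=s_i^\top Ds_i$, a Taylor expansion yields
$$
\tilde\beta-\beta=\frac1m\sum_i\{\zeta_i-\mathbb E(\zeta_i\mid\hat C)\}+o_p(\epsilon).
$$

The eigenvalues of $\hat C^\top\hat C=M_0+(p/n)\Omega+o_p(1)$ are of order $1+p/n$ with probability tending to one. On that event, Assumption 4 implies that, given $\hat C$, the variables $\zeta_i/(1+p/n)$ are independent and identically distributed with bounded third absolute moments and variances bounded away from zero. Lyapunov's theorem applies, and their sample variance is consistent in ratio.

Finally, $\hat D-D=o_p(1)$ and $m^{-1}\sum_i\|s_i\|^4=O_p\{(1+p/n)^2\}$. Replacing $\zeta_i$ by $-\xi_i$ thus changes the sample standard deviation by $o_p(1+p/n)$. Slutsky's theorem completes the proof. ∎

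## Appendix D. Proof of Theorem 4

We use three standard facts.

- **(F1)** For positive definite $A,A'$, the total variation (TV) distance between $N(\mu,A)$ and $N(\mu,A')$ is at most $\frac32\|A^{-1/2}(A'-A)A^{-1/2}\|_F$ (Devroye, Mehrabian, and Reddad 2018).
- **(F2)** For $N\le q$, the singular values of an $N\times q$ standard Gaussian matrix lie within $\sqrt N+u$ of $\sqrt q$ with probability at least $1-2e^{-u^2/2}$ (Davidson and Szarek 2001).
- **(F3)** An $L$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\operatorname{Var}f\le L^2$ and $\mathbb Ee^{u(f-\mathbb Ef)}\le e^{u^2L^2/2}$.

### D.1 Reduction to two priors

We follow the method of two fuzzy hypotheses (Tsybakov 2009).

**Lemma D.1.** *Let $k\in\{2r+1,2r+2\}$ and $p\ge p_0$. There are priors $\Pi_0,\Pi_1$, events $\mathcal A_i$ with $\Pi_i(\mathcal A_i)\ge19/20$, and numbers $b_0<b_1$ with $b_1-b_0\gtrsim\min(1,\delta_k)$, such that:*

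1. *The two marginal laws of the data are within $1/20$ in TV.*
2. *The model belongs to $\mathcal P_r$ on $\mathcal A_0$, and to $\mathcal P_{k-r-1}$ on $\mathcal A_1$.*
3. *We have $\beta\le b_0$ on one of the two events and $\beta\ge b_1$ on the other.*

*Proof of Theorem 4 from Lemma D.1.* For (i), take $k=2r+1$ and compare $\hat\beta$ with $(b_0+b_1)/2$. The two error probabilities of this test sum to at least $19/20$. Under one of the priors, the event $\mathcal A_i\cap\{|\hat\beta-\beta|\ge(b_1-b_0)/2\}$ therefore has probability at least $17/40$.

For (ii), take $k=2r+2$. Under each prior, with probability at least $57/80$, the event $\mathcal A_i$ occurs and the interval covers $\beta$. By the TV bound, under $\Pi_0$ the interval meets the half-line associated with $\mathcal A_1$ with probability at least $53/80$. So, with probability at least $3/8$ under $\Pi_0$, the event $\mathcal A_0$ occurs and the interval contains $[b_0,b_1]$. ∎

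The rest of this appendix proves Lemma D.1.

### D.2 A scalar submodel

Put $q=p-d+1$ and $N=m+d-1$. Take Gaussian genotypes with $\Sigma=I_{d-1}\oplus\Sigma'$, where $I\preceq\Sigma'\preceq2I$. For a vector $b$ supported on the last $q$ coordinates, take
$$
B=(e_1/2+b,\;b,\;e_2/2,\dots,e_{d-1}/2),\qquad s=\|b\|^2,\qquad\beta=\frac s{s+1/4}.
$$
Then $\alpha=\Gamma-\beta\gamma$ is orthogonal to $\gamma$. If $s\in[1/8,3/8]$, we have $I/32\preceq B^\top B\preceq I$. For large $p$, the model then belongs to $\mathcal P_j$ whenever the columns of $\Sigma'-I$ lie in the span of $b$ and $j\le r+1$ other vectors. On this range, separating $s$ is equivalent to separating $\beta$.

The data on the first $d-1$ SNPs are ancillary. The remaining rows of $\hat C$ have mean $\mu u^\top$, where $\mu=\Sigma'b$ and $u=(1,1,0,\dots,0)^\top$. Multiply these rows by $\Omega^{-1/2}$ on the right, and rotate $\Omega^{-1/2}u$ onto the first axis. After rescaling, the other $d-1$ columns are distributed as additional panel members. The data are thus equivalent to
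$$
\mathbf G\in\mathbb R^{N\times q}\text{ with independent }N(0,\Sigma')\text{ rows},\qquad
y\sim N(\mu,\nu^2\Sigma'),
$$
where $\mathbf G$ and $y$ are independent and $\nu^2=(n\,u^\top\Omega^{-1}u)^{-1}\asymp1/n$.

Put $\varphi=N/q$. Sections D.3–D.5 treat $\varphi\le\varphi_0$, for a small constant $\varphi_0\le1$. Section D.6 treats the remaining case.

### D.3 A family of priors

Let $J=r+1$ and $0<\varepsilon\le1/(64J)$. For $\vartheta=(a_0,a_1,\dots,a_J,\tau_1,\dots,\tau_J)$, define
$$
F_\vartheta(x)=a_0+\sum_{j=1}^J\frac{a_j}{1-\tau_jx}.
$$
Let $\vartheta_0$ have $a_0=0$, $a_j=1/(4J)$ and $\tau_j=j\varepsilon/J$. We consider $\vartheta$ close to $\vartheta_0$, with
$$
0\le a_0\le1,\qquad \frac1{8J}\le a_j\le1,\qquad\frac\varepsilon{2J}\le\tau_j\le2\varepsilon .
$$

The prior $\Pi_\vartheta$ draws $V=(v_1,\dots,v_J)\in\mathbb R^{q\times J}$ with density proportional to
$$
\mathbf 1\{\|V\|^2\le1/2\}\,\det(I-V^\top V)^{-N/2}\exp\Big(-\sum_j\frac{q\|v_j\|^2}{2\tau_j}\Big).
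$$
It draws $v_0\sim N(0,I/q)$ independently and sets
$$
\Sigma'=(I-VV^\top)^{-1},\qquad\mu=\sqrt{a_0}\,v_0+\sum_j\sqrt{a_j/\tau_j}\,v_j,\qquad b=(I-VV^\top)\mu .
$$
The columns of $\Sigma'-I$ lie in the span of $V$, and so does $b$ when $a_0=0$. Hence, provided $s\in[1/8,3/8]$, the model belongs to $\mathcal P_{r+1}$, and it belongs to $\mathcal P_r$ if $a_0=0$.

The determinant in the prior cancels the one in the likelihood, which makes the posterior nearly Gaussian. This is in the spirit of the Gaussian representation of spherical integrals (Guionnet and Maïda 2005).

Put $Q=\mathbf G^\top\mathbf G/q$ and $\mathcal G=\{\|\mathbf G\|\le4\sqrt q\}$. On $\mathcal G$ we have $I\preceq(I-\tau_jQ)^{-1}\preceq2I$. Define the *reference law* as follows. The matrix $\mathbf G$ is standard Gaussian conditioned on $\mathcal G$. Given $\mathbf G$, the vectors $v_0,\dots,v_J$ are independent, with
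$$
v_0\sim N(0,I/q),\qquad v_j\sim N\{0,(\tau_j/q)(I-\tau_jQ)^{-1}\}.
$$

**Lemma D.2.** *The following hold uniformly in $\vartheta$, $n$ and $N\le q$ as $q\to\infty$.*

*(i) The law of $(\mathbf G,V,v_0)$ under $\Pi_\vartheta$ is within $O(\varepsilon)+o(1)$ of the reference law in TV.*

*(ii) The marginal law of $(\mathbf G,y)$ is within $O(\sqrt\varepsilon)+o(1)$ in TV of the law $\mathsf R_\vartheta$, under which $\mathbf G$ has its reference distribution and*
$$
y\mid\mathbf G\sim N\{0,\ \nu^2I+F_\vartheta(Q)/q\}.
$$

*(iii) For fixed $\varepsilon$, under the reference law, $s=\bar s(\vartheta)+O_p(q^{-1/2})$ for a nonrandom function $\bar s$. Both $\bar s-s_0$ and its gradient are $O(\varphi)$, where*
$$
s_0(\vartheta)=a_0+\sum_ja_j(1-\tau_j)^2 .
$$

*The constants in the $O(\cdot)$ terms of (i) and (ii) do not depend on $\varepsilon$.*

*Proof.* (i) By (F2) and $\Sigma'\preceq2I$, the event $\mathcal G$ has probability $1-o(1)$ under both $\Pi_\vartheta$ and the standard Gaussian law. The likelihood of $\mathbf G$ relative to the standard Gaussian law is
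$$
\det(I-V^\top V)^{N/2}\exp\Big(\frac q2\sum_jv_j^\top Qv_j\Big).
$$
On $\mathcal G$, the joint density relative to the reference law is therefore proportional to
$$
e^{f(\mathbf G)}\,\mathbf 1\{\|V\|^2\le1/2\},\qquad f(\mathbf G)=-\frac12\sum_j\log\det(I-\tau_jQ).
$$

The gradient of $f$ is $\sum_j(\tau_j/q)\mathbf G(I-\tau_jQ)^{-1}$. On the convex set $\mathcal G$, its Frobenius norm is at most $L=16J\varepsilon$. Extend $f$ to an $L$-Lipschitz function on the whole space. Under the standard Gaussian law, (F3) and Jensen's inequality give
$$
\mathbb E(e^{f-\mathbb Ef}-1)^2\le e^{2L^2}-1=O(\varepsilon^2).
$$

Under the reference law and given $\mathbf G$, each $\|v_j\|^2$ has mean at most $4\varepsilon$ and variance $O(1/q)$. Thus $\|V\|_F^2\le8J\varepsilon\le1/8$ with probability $1-o(1)$. The unnormalized density $e^{f-\mathbb Ef}\mathbf 1\{\|V\|^2\le1/2\}$ is consequently within $O(\varepsilon)+o(1)$ of one in $L^1$. This proves (i).

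(ii) Since $\Sigma'=I+V(I-V^\top V)^{-1}V^\top$, we can write
$$
y=\mu+\nu z+\nu V(I-V^\top V)^{-1/2}\xi,
$$
with independent standard Gaussian vectors $z$ and $\xi$. By (i) and (F1), we may pass to the reference law and delete the factor $(I-V^\top V)^{-1/2}$, at a TV cost of $O(\varepsilon)+o(1)$. Given $(\mathbf G,\xi)$, the vector $y$ is then centered Gaussian with covariance
$$
\nu^2I+\frac1q\Big\{a_0I+\sum_j\big(\sqrt{a_j}+\nu\sqrt{\tau_j}\,\xi_j\big)^2(I-\tau_jQ)^{-1}\Big\}.
$$
This differs from $\nu^2I+F_\vartheta(Q)/q$, in Frobenius norm, by
$$
O\big\{q^{-1/2}(\nu\sqrt\varepsilon\,\|\xi\|+\nu^2\varepsilon\|\xi\|^2)\big\}.
$$
The eigenvalues of $\nu^2I+F_\vartheta(Q)/q$ are at least
$$
\omega=\nu^2+\frac1{8q}\ge\max\Big(\nu^2,\frac\nu{\sqrt{2q}}\Big).
$$
Applying (F1) and averaging over $\xi$ proves (ii).

(iii) Put $h(\tau,\mathbf G)=q^{-1}\operatorname{tr}(I-\tau Q)^{-1}$, and let $\bar h(\tau)$ be its reference mean. The function $h$ is $O(1/q)$-Lipschitz in $\mathbf G$ on $\mathcal G$, so $h=\bar h+O_p(1/q)$ by (F3). As $Q$ has at most $N$ nonzero eigenvalues, both $\bar h-1$ and $\bar h'$ are $O(\varphi)$.

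Given $\mathbf G$, each inner product $v_i^\top v_j$ has variance $O(1/q)$. The Gram matrix of $(v_0,\dots,v_J)$ is therefore
$$
\operatorname{diag}\{1,\tau_1\bar h(\tau_1),\dots,\tau_J\bar h(\tau_J)\}+O_p(q^{-1/2}).
$$
Since $s=\|(I-VV^\top)\mu\|^2$ is a polynomial in this matrix, (iii) holds with
$$
\bar s(\vartheta)=a_0+\sum_ja_j\bar h(\tau_j)\{1-\tau_j\bar h(\tau_j)\}^2 . \qquad ∎
$$

### D.4 A least favorable curve

The nonzero eigenvalues of $Q$ cluster near one. We therefore move $\vartheta$ so that $F_\vartheta$ changes as little as possible at $x=0$ and near $x=1$.

**Lemma D.3.** *For $k\in\{2r+1,2r+2\}$, there is a smooth curve $\vartheta(\lambda)$, $0\le\lambda\le\lambda_0$, starting at $\vartheta_0$, with the following properties.*

1. *Along the curve, $a_0=0$ if $k=2r+1$, and $a_0\ge0$ if $k=2r+2$.*
2. *The function $F_{\vartheta(\lambda)}-F_{\vartheta_0}$ vanishes at $0$ and has a zero of order at least $k-1$ at $1$.*
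3. *The derivative of $s_0\{\vartheta(\lambda)\}$ at $\lambda=0$ has absolute value at least one.*

*Proof.* The derivative of $F_\vartheta$ at $\vartheta_0$ in a direction $\dot\vartheta$ is
$$
\dot a_0+\sum_j\Big\{\frac{\dot a_j}{1-\tau_jx}+\frac{a_j\dot\tau_jx}{(1-\tau_jx)^2}\Big\}=\frac{P(x)}{\prod_j(1-\tau_jx)^2}.
$$
Here $\deg P\le2J$, and the coefficient of $x^{2J}$ is $\dot a_0\prod_j\tau_j^2$. The map $\dot\vartheta\mapsto P$ is injective by uniqueness of partial fractions.

Consider the $2J+1$ functions
$$
a_0,\quad F_\vartheta(0),\quad F_\vartheta(1),\quad F'_\vartheta(1),\quad\dots,\quad F^{(2r)}_\vartheta(1).
$$
If all of them have zero derivative in the direction $\dot\vartheta$, then $P$ has degree at most $2r+1$ and has $2r+2$ zeros, so $P=0$. By the inverse function theorem, these functions are local coordinates.

For $k=2r+1$, vary only the last coordinate. For $k=2r+2$, increase only the first. Properties 1 and 2 follow. In both cases, the curve can be parametrized so that its initial direction has $P(x)=x(x-1)^{k-1}$.

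Finally, $s_0(\vartheta)=F_\vartheta(0)-2F_\vartheta'(0)+F_\vartheta''(0)/2$. Expanding $P(x)/\prod_j(1-\tau_jx)^2$ at zero shows that the derivative of $s_0$ is
$$
(-1)^k\Big(k+1-2\sum_j\tau_j\Big).
$$
Property 3 follows from $2\sum_j\tau_j\le1$. ∎

### D.5 Small panels

Take $\Pi_0=\Pi_{\vartheta_0}$ and $\Pi_1=\Pi_{\vartheta(\lambda)}$. First fix $\varepsilon$ so that the TV errors in Lemma D.2(i)–(ii) are at most $1/100$ for large $q$.

By Lemma D.3 and Taylor's theorem,
$$
|F_{\vartheta(\lambda)}(x)-F_{\vartheta_0}(x)|\lesssim\lambda|x-1|^{k-1}\qquad\text{on }[0,16],
$$
and the difference vanishes at $x=0$. The $N$ nonzero eigenvalues of $Q$ are those of $\mathbf G\mathbf G^\top/q$. By (F1), (F2) and $q\omega\asymp1+q/n$,
$$
\operatorname{TV}(\mathsf R_{\vartheta(\lambda)},\mathsf R_{\vartheta_0})
\lesssim\frac{\lambda\sqrt N\;\mathbb E\|\mathbf G\mathbf G^\top/q-I\|^{k-1}}{q\omega}
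\lesssim\frac\lambda{\delta^*},
\qquad
\delta^*=\frac{1+q/n}{\sqrt N\,\varphi^{(k-1)/2}} .
$$
For $\varphi\le1$ we have $\delta^*\asymp\delta_k$. Set $\lambda=c_1\min(1,\delta^*)$. For a small $c_1$ that does not depend on $\varphi_0$, the two marginal laws are within $1/20$ in TV.

For small $c_1$ and $\varphi_0$, Lemmas D.2(iii) and D.3 give
$$
|\bar s\{\vartheta(\lambda)\}-\bar s(\vartheta_0)|\ge\lambda/2,
$$
and both values lie in $[1/5,3/10]$. Since $\delta^*\ge N^{-1/2}$, we also have $\lambda\sqrt q\ge c_1\varphi_0^{-1/2}$. After decreasing $\varphi_0$, Lemma D.2(i) and (iii) show that $|s-\bar s|\le\lambda/8$ with probability at least $19/20$ under each prior. These are the events $\mathcal A_0$ and $\mathcal A_1$. They separate $s$ by at least $\lambda/4$, as required.

### D.6 Large panels

If $\varphi>\varphi_0$, then $\delta_k\lesssim n^{-1/2}+N^{-1/2}+\sqrt q/n$. It suffices to attain each term, capped at one, within $\mathcal P_0$. Let $v$ be a unit vector and $c_2$ a small constant.

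1. Take $\Sigma'=I$, and compare $\mu=v/2$ with $\mu=(1/2+c_2n^{-1/2})v$. The Kullback–Leibler divergence is $O(c_2^2)$, and $s$ changes by order $n^{-1/2}$.

2. Take $\mu=v/2$, and compare $\Sigma'=I$ with $\Sigma'=I+c_2N^{-1/2}vv^\top$. The divergence is $O(c_2^2)$, and $s$ changes by order $N^{-1/2}$.

3. Take $\Sigma'=I$ and $\mu\sim N(0,aI/q)$. Compare $a=1/4$ with $a=1/4+\lambda$, where $\lambda=c_2\min(1,\sqrt q/n)$. By (F1), the TV distance is $O(\lambda n/\sqrt q)=O(c_2)$. Since $s=a+O_p(q^{-1/2})$, the priors separate $s$ by order $\lambda$ when $q$ is large and $n/q$ is below a small constant. Otherwise $\sqrt q/n\lesssim n^{-1/2}$, and the first comparison suffices.

This completes the proof of Lemma D.1. ∎

## Appendix E. Proof of Theorem 5

### E.1 Upper bounds

Lemma A.1 with $k+2$ factors and $N=n$ gives $\mathbb E\|\hat M_k-M_k\|_F\le L_k\delta_k'$. Appendix B uses the data only through this bound and (A1), so its arguments apply unchanged.

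### E.2 Lower bounds

Use the matrices $B$ and $\Sigma$ of Section D.2, with $N=n$. Let $Y=b^\top G+\sigma E_0$, where $E_0$ is independent standard Gaussian noise and $\sigma^2\in[1/8,1/2]$. Let $X-Y,W_3,\dots,W_d$ equal their genetic components plus independent $N(0,1/4)$ errors. When $s\le3/8$, the covariance of $W$ has norm at most $3$, so the fourth moment condition holds.

After removing ancillary variables, the data are $\mathbf G$ and $y=\mathbf Gb+\sigma z$, with $z$ standard Gaussian. If $\varphi>\varphi_0$, then $\delta_k'\asymp n^{-1/2}$, and the first comparison in Section D.6 suffices.

Suppose that $\varphi\le\varphi_0$. Use the prior on $(V,v_0)$ and the covariance $\Sigma'$ from Section D.3, but now set
$$
b=\sqrt{a_0}\,v_0+\sum_j\sqrt{a_j/\tau_j}\,v_j .
$$
Membership in $\mathcal P_r$ and $\mathcal P_{r+1}$ is as before, and Lemma D.2(i) is unchanged. Under the reference law,
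$$
y\mid\mathbf G\sim N\{0,\tilde F(\mathbf G\mathbf G^\top/q)\},\qquad\tilde F(x)=\sigma^2+xF_\vartheta(x).
$$
The proof of Lemma D.2(iii) applies with $\bar s=a_0+\sum_ja_j\bar h(\tau_j)$ and $s_0=F_\vartheta(0)=\tilde F'(0)$.

Now vary $(\sigma^2,\vartheta)$ near $(1/4,\vartheta_0)$. The derivative of $\tilde F$ has the form $\tilde P(x)/\prod_j(1-\tau_jx)^2$. Here $\deg\tilde P\le2J+1$, the coefficient of $x^{2J+1}$ is $\dot a_0\prod_j\tau_j^2$, and $\tilde P$ determines the direction. Counting zeros as in Lemma D.3 shows that
$$
a_0,\quad\tilde F(1),\quad\dots,\quad\tilde F^{(2J)}(1)
$$
are local coordinates.

Vary only the last coordinate if $k=2r+1$, and increase only the first if $k=2r+2$. The change in $\tilde F$ then has a zero of order at least $k+1$ at $1$, and we may take $\tilde P(x)=(x-1)^{k+1}$. The derivative of $s_0$ again has absolute value $k+1-2\sum_j\tau_j\ge1$.

Since $\tilde F\ge1/8$ on $[0,16]$, (F1) and (F2) bound the TV distance between the two reference laws of the data by a constant times
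$$
\lambda\sqrt n\,\varphi^{(k+1)/2}\asymp\lambda/\delta_k' .
$$
Take $\lambda=c_1\min(1,\delta_k')$, so that $\lambda\ge c_1n^{-1/2}$. The separation argument of Section D.5 now gives Lemma D.1 with $\delta_k'$ in place of $\delta_k$, and Section D.1 completes the proof. ∎
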